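# A Provably Convergent Non-Variational Quantum Approach to the Just-in-Time Job Shop Scheduling Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Iterative-QAOA has found good solutions to small instances of the Just-in-Time Job Shop Scheduling Problem (JIT-JSSP), but it has no performance guarantee. We give a primal-dual version that provably converges at every problem size. It uses one QAOA layer, fixed angles and single-qubit feedback. For a fixed number of machines, fixed cost coefficients and bounded work in progress, it schedules $J$ jobs over $T$ slots at expected cost at most $(1+\varepsilon)\,\mathrm{OPT}+\varepsilon T$. This takes $O(J)$ qubits, while the depth, the number of shots and the tolerated gate error are independent of $J$. If the number of production groups is fixed, the algorithm finds an exact optimum with polynomial resources. On an explicit family it reaches ground-state probability $3/4$ in polynomial time, whereas depth-$p$ QAOA on the same encoding succeeds with probability $e^{-\Omega(J/p)}$ for all angles. The encoding also yields linear-time classical algorithms, so no quantum speedup is claimed. All results are analytical.

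## 1 Introduction

The Job Shop Scheduling Problem (JSSP) is a standard model of manufacturing and is NP-hard [1]. Its just-in-time variants charge for both early and late delivery. We study the JIT-JSSP introduced for steel production by Amaro et al. [2] and adapted by Lopez-Ruiz et al. [3]. In this model, operations take one time slot, all jobs follow the same route, and a change of production group on a machine has a cost.

Classically, the model has been solved by integer programming, with running times observed to grow exponentially [3]. Dynamic programming is efficient for related sequencing problems that have few job classes [4] or a prescribed limit on how far a job may move [4, 5]. The JIT-JSSP prescribes no such limit, and its machines may process the jobs in different orders.

On the quantum side, the Quantum Approximate Optimization Algorithm (QAOA) [6] can be run without training by fixing its angles, as in Linear Ramp (LR) QAOA [7]. It can also be warm-started from a biased product state with an aligned mixer [8], and the bias can be learned from measurements [9–11]. The Iterative-QAOA of Ref. [3] combines these ideas with Boltzmann-weighted feedback. It found optimal schedules for sub-instances of up to 36 qubits in simulation, but not at 50 or 97 qubits. Later work has added one-hot mixers [12] and noise-directed updates [13].

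The theory is less developed. Warm-started QAOA converges as the depth tends to infinity with optimized angles [14], but at low depth it can stall or move slowly near a classical string [15, 16]. Adding branch-and-bound makes iterative quantum optimization exact, at exponential worst-case cost [17]. For a related bias-field loop, the contribution of the circuit has been tested numerically against classical samplers [18]. We know of no polynomial bound for global convergence of a fixed-depth, fixed-angle loop of this kind.

In this work, we prove such a bound. There are two ingredients. First, one warm-started QAOA layer followed by smoothed frequency counting makes every qubit a no-regret learner. If Lagrange multipliers are stored in extra qubits whose mixer runs backwards, the loop converges to a saddle point. Second, we give an encoding of the JIT-JSSP in which an approximate saddle point can be rounded to a feasible schedule with controlled loss.

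Several tools are borrowed. Solving games by no-regret play is due to Freund and Schapire and their predecessors [19]. Writing a dynamic program as a flow is standard [20]. The relation between small-angle QAOA and cost gradients is known [21], and Lagrangians with classical multipliers have been used in quantum optimization [22, 23]. Our lower bound uses a light-cone argument, as in Refs. [17, 24].

Section 2 defines the problem, and Section 3 presents the algorithm and its regret bound. Section 4 gives the encoding, the main theorem and the comparison with QAOA without feedback. Section 5 concludes. The longer proofs are in the appendices.

## 2 Job Shop Scheduling Problem

There are $J$ jobs, $M$ machines and $T=O(J)$ time slots. Machine $m$ has a prescribed set $A_m$ of $J$ active slots. Job $j$ has a production group on each machine and a due time $d_j\in\{1,\dots,T\}$. We number the jobs so that $d_1\le\dots\le d_J$.

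A feasible schedule consists of bijections $s_m$ from the jobs to $A_m$ such that $s_1(j)<\dots<s_M(j)$ for all $j$. We assume that one exists. Its cost is

$$
C=\sum_j\Big[c_e\big(d_j-s_M(j)\big)^++c_l\big(s_M(j)-d_j\big)^+\Big]+c_p\cdot\#\{\text{switches}\}.
$$

A switch occurs when a machine processes jobs of different groups in consecutive slots. Throughout, $M,c_e,c_l,c_p$ are fixed positive integers, and $C^\star$ is the optimal cost.

Let $\mathcal D_t=\{j:d_j\le t\}$, and let $X_m(t)$ be the set of jobs that machine $m$ has finished by the end of slot $t$. Charging each unit of earliness or lateness to the slot in which it accrues, the delivery cost equals $\sum_t h_t(X_M(t))$, where

$$
h_t(X)=c_e\,|X\setminus\mathcal D_t|+c_l\,|\mathcal D_t\setminus X|.
$$

The *type* of a job is its tuple of $M$ groups. With $n_m(t)=|A_m\cap[1,t]|$, three parameters describe an instance:

- $K$, the number of distinct types;
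- $B=\max_t\,[n_1(t)-n_M(t)]$, the work in progress;
- $D=\max_t\big|n_M(t)-|\mathcal D_t|\big|$, the imbalance between capacity and due times.

The instance of Ref. [3] has $B=2$ and $D=1$. With its three machines and four groups, $K\le64$ however many jobs there are. When $K$ and $D$ are both unrestricted, the problem is NP-hard even for $M=2$ and $B=1$ (Appendix E).

## 3 Quantum Approach to Combinatorial Optimization

Let $H(z)$ be a multilinear quadratic polynomial in $N$ bits. We identify it with a diagonal Hamiltonian, and also evaluate it on $[0,1]^N$. The local field $F_q=\partial_qH$ does not depend on $z_q$. Let $\Gamma$ bound every $|F_q|$ on the cube. Two qubits are *neighbors* if they share a term of $H$.

### 3.1 Primal-Dual Iterative-QAOA

Each qubit has a sign $s_q$, equal to $+1$ if it should lower $H$ and $-1$ if it should raise $H$. Given an integer $R\ge7$, fix

$$
\beta=\frac\pi4,\qquad \gamma=\frac1{2\Gamma\sqrt R}.
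$$

The algorithm, which we call PD-QAOA, starts from $\mu^{(0)}_q=1/2$. For $k=0,\dots,R-1$ it performs three steps with $\mu=\mu^{(k)}$.

1. Prepare $\bigotimes_q\big(\sqrt{1-\mu_q}\,|0\rangle+\sqrt{\mu_q}\,|1\rangle\big)$. Qubit $q$ has Bloch vector $\mathbf n_q=\big(2\sqrt{\mu_q(1-\mu_q)},\,0,\,1-2\mu_q\big)$.
2. Apply $e^{-i\beta H_{\rm mix}}e^{-i\gamma H}$ with $H_{\rm mix}=-\sum_qs_q\,\mathbf n_q\cdot\boldsymbol\sigma_q$, and measure all qubits. Take $R$ shots of this circuit.
3. If qubit $q$ gave the outcome 1 in $o_q$ shots, set $\mu_q^{(k+1)}=(o_q+1)/(R+2)$.

The output is the average $\bar\mu=R^{-1}\sum_{k<R}\mu^{(k)}$.

This is the loop of Ref. [3] with one layer, uniform sample weights and three changes. The mixer is reversed on some qubits. The counts are smoothed by Laplace's rule, because a marginal equal to 0 or 1 would never move again. The output is a time average. The feedback evaluates no energies, so $H$ acts only through the cost layer.

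We allow the following noise. Each preparation, gate and measurement fails independently with probability at most $\eta$, and is then replaced by an arbitrary operation on the same qubits. The shots within an iteration are independent and identically distributed.

Define the regret of qubit $q$ by

$$
\rho_q=\max_{b\in\{0,1\}}\frac1R\sum_{k=0}^{R-1}s_q\big(\mu_q^{(k)}-b\big)\,\partial_qH\big(\mu^{(k)}\big).
$$

**Theorem 1.** *Suppose that, in each shot, the probability of any fault touching $q$ or one of its neighbors is at most $1/(R+1)$. Then $\mathbb E\,\rho_q\le5\Gamma/\sqrt R$.*

The proof is in Appendix A. The bound does not depend on $N$.

### 3.2 Constraints as Multiplier Qubits

Consider minimizing an affine function $w(x)$ of bits $x$ subject to affine constraints $r_i(x)=0$. A large quadratic penalty, as used in Ref. [3], turns feasible strings into local minima whether or not they are optimal. We instead add one qubit $y_i$ for each constraint and use

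$$
H(x,y)=w(x)+\Lambda\sum_i(2y_i-1)\,r_i(x).\tag{1}
$$

The $x$ qubits have sign $+1$ and the $y$ qubits have sign $-1$. Write $\mu^{(k)}=(x^{(k)},y^{(k)})$ and $\bar\mu=(\bar x,\bar y)$.

**Corollary 1.** *Suppose the hypothesis of Theorem 1 holds for all qubits. Then every feasible string $x^\star$ satisfies*

$$
\mathbb E\big[w(\bar x)+\Lambda\|r(\bar x)\|_1\big]\le w(x^\star)+\frac{5\Gamma N}{\sqrt R}.
$$

*Proof.* The function $H$ is affine in $x$ and in $y$ separately. For any bit string $y$, put $b=(x^\star,y)$. Then

$$
\begin{aligned}
H(\bar x,y)-H(x^\star,\bar y)
&=\frac1R\sum_k\big[H(x^{(k)},y)-H(\mu^{(k)})+H(\mu^{(k)})-H(x^\star,y^{(k)})\big]\\
&=\frac1R\sum_k\sum_q s_q\big(\mu^{(k)}_q-b_q\big)\partial_qH(\mu^{(k)})\le\sum_q\rho_q .
\end{aligned}
$$

We have $H(x^\star,\bar y)=w(x^\star)$ and $\max_yH(\bar x,y)=w(\bar x)+\Lambda\|r(\bar x)\|_1$. Maximize over $y$ and take expectations. ∎

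## 4 Results and Discussion

Corollary 1 applies to any linearly constrained binary program, but it produces a fractional point. We now build an encoding of the JIT-JSSP in which such a point can be turned into a schedule.

### 4.1 JSSP Formulation

A *configuration* at time $t$ is a chain of job sets $X=(X_1\supseteq\dots\supseteq X_M)$ with $|X_m|=n_m(t)$. The *stage* of a job is the number of these sets that contain it. At times $-1$ and $0$ all sets are empty.

A *step* is a pair $(X',X)$ of configurations at consecutive times such that $X'_m\subseteq X_m$ for all $m$, and $X_{m+1}\subseteq X'_m$ for $m<M$. Feasible schedules correspond exactly to sequences of configurations joined by steps.

Declare some configurations at each time *admissible*, and form a layered graph from them. Its nodes at time $t$ are the steps ending at time $t$. Its arcs in slot $t$ are the triples $(X'',X',X)$, leading from the node $(X'',X')$ to the node $(X',X)$. The weight $w_a$ of an arc is $h_t(X_M)$ plus the switching cost between slots $t-1$ and $t$, which the triple determines.

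A path through slots $1,\dots,T$ is a feasible schedule, and its weight is the cost of that schedule. Let $w^\star$ be the weight of a shortest path.

Let $L$ bound the number of admissible configurations at any one time. Then $Q=\max(2,L^3)$ bounds the numbers of nodes and of arcs per slot. Let $\Delta$ bound the number of jobs whose stages differ between two admissible configurations at the same time. We use two families of admissible configurations, analyzed in Appendix C.

**Lemma 1 (window graph).** *For an integer $\ell\ge1$, admit $X$ if $\{1,\dots,n_m(t)-\ell\}\subseteq X_m\subseteq\{1,\dots,n_m(t)+\ell\}$ for all $m$. Then one can take $L=4^{\ell M}$ and $\Delta=2\ell M$, and*

$$
w^\star\le C^\star+\frac{4Mc_p\,(C^\star+BT)}{\ell}.
$$

**Lemma 2 (exact graph).** *Let $W=\min\{J,\ \lfloor4Mc_p/(c_e+c_l)\rfloor+3D\}$. Admit $X$ if both of the following hold:*

- *each $X_m$ contains, with any job, all lower-numbered jobs of the same type;*
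- *$|X_M\setminus\mathcal D_t|\le W$ and $|\mathcal D_t\setminus X_M|\le W$.*

*Then $w^\star=C^\star$, and one can take*

$$
L=\binom{K+W}{K}^2\binom{K+B}{K}^{M-1},\qquad \Delta=4W+2B.
$$

We assign a qubit $x_a$ to every arc and impose the constraints

$$
r_t(x)=\sum_{a\text{ in slot }t}x_a-1,\qquad
r_v(x)=\sum_{a\text{ into }v}x_a-\sum_{a\text{ out of }v}x_a,
$$

for every slot $t$ and every node $v$ at times $1,\dots,T-1$. Let $w_t^{\min}$ be the smallest weight in slot $t$, and set

$$
w(x)=\sum_t\Big[w^{\min}_t+\sum_{a\text{ in slot }t}(w_a-w_t^{\min})\,x_a\Big].
$$

The coefficients $w_a-w_t^{\min}$ lie in $[0,\omega]$, where $\omega=(c_e+c_l)\Delta+Mc_p$. In Eq. (1) we choose

$$
\Lambda=\omega+Mc_p(2\Delta+1)+2 .
$$

The following lemma, proved in Appendix B, shows that this weight pays for every constraint violation, however long the horizon is.

**Lemma 3 (readout).** *There is an efficient randomized procedure that maps any $x\in[0,1]^{\rm arcs}$ to a feasible schedule with*

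$$
\mathbb E\,C\le w(x)+\Lambda\|r(x)\|_1 .
$$

*If $w^\star=C^\star$ and the shortest path $x^\star$ is unique, then also*

$$
\|x-x^\star\|_1\le2T\big(w(x)+\Lambda\|r(x)\|_1-C^\star\big).\tag{2}
$$

### 4.2 Performance of PD-QAOA

We run PD-QAOA on Eq. (1) and apply the readout to $\bar x$.

**Theorem 2.**

*(a) Fix $\varepsilon\in(0,1]$ and a bound on $B$. For arbitrary due times and production groups, PD-QAOA on a window graph returns a feasible schedule with*

$$
\mathbb E\,C\le(1+\varepsilon)C^\star+\varepsilon T .
$$

*Its circuits have $O(J)$ qubits and $O(J)$ two-qubit gates. The depth, the total number of shots and the tolerated fault rate do not depend on $J$.*

*(b) Suppose that $K$ is bounded, or that $D$ and $B$ are both bounded. PD-QAOA on the exact graph returns an optimal schedule with probability at least $3/4$. It uses polynomial resources and tolerates an inverse-polynomial fault rate. If $K$, $D$ and $B$ are all bounded, the circuits have $O(J)$ qubits, $O(J)$ gates and constant depth, and $R=O(J^2)$.*

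*(c) In the setting of (b), suppose that the shortest path $x^\star$ is unique. For a larger polynomial $R$, measuring the arc qubits of the warm-start state with marginals $\bar\mu$ gives $x^\star$ with probability at least $3/4$. If $K$, $D$ and $B$ are all bounded, $R=O(J^4)$ suffices.*

*Proof.* We first count resources. There are $N\le3QT$ qubits. Each arc occurs in at most three constraints, and each constraint contains at most $2Q$ arcs. The cost layer therefore has at most $3QT$ gates of type $R_{ZZ}$. They form a bipartite graph of degree at most $2Q$, so they fit in $2Q$ parallel rounds.

The local field is at most $\omega+3\Lambda$ in magnitude on an arc qubit, and at most $2\Lambda Q$ on a multiplier qubit. We can thus take $\Gamma=2\Lambda Q$.

Each qubit undergoes four single-qubit operations: preparation, a $Z$ rotation, the mixer and measurement. Hence at most $16Q$ operations touch a given qubit or its neighbors, and Theorem 1 applies whenever

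$$
\eta\le\frac1{16Q(R+1)} .
$$

Lemma 3 and Corollary 1 now give

$$
\mathbb E\,C\le\mathbb E\big[w(\bar x)+\Lambda\|r(\bar x)\|_1\big]\le w^\star+\frac{30\Lambda Q^2T}{\sqrt R}.\tag{3}
$$

For (a), take $\ell=\lceil8Mc_p\max(B,1)/\varepsilon\rceil$. Lemma 1 gives $w^\star\le C^\star+\varepsilon(C^\star+T)/2$. With $R=\lceil(60\Lambda Q^2/\varepsilon)^2\rceil$, the last term of Eq. (3) is at most $\varepsilon T/2$. None of $Q$, $\Lambda$ and $R$ depends on $J$.

For (b), note that $K,W,B\le J$. The bound $L$ of Lemma 2 is polynomial in $J$ under either hypothesis, and it is constant when all three parameters are bounded. The same holds for $\Lambda$. With $R=(120\Lambda Q^2T)^2$, Eq. (3) gives $\mathbb E(C-C^\star)\le1/4$. Since $C-C^\star$ is a nonnegative integer, it is zero with probability at least $3/4$.

For (c), take $R=(240\Lambda Q^2T^2)^2$. Equations (2) and (3) give $\mathbb E\|\bar x-x^\star\|_1\le1/4$. By the union bound, this quantity bounds the probability that any measured arc bit is wrong. ∎

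In (b), repeating the algorithm and keeping the best schedule reduces the failure probability exponentially.

### 4.3 Performance of QAOA without Feedback

Ref. [3] observed on a 24-qubit instance that a shallow circuit with feedback outperforms a much deeper LR-QAOA circuit. For our encoding, this gap is provably exponential and holds for all angles.

Take $M=3$ and $(c_e,c_l,c_p)=(1,3,5)$, as in Ref. [3]. Let $J\equiv4\pmod 6$, $A_m=\{m,\dots,J+m-1\}$ and $d_j=j+2$. Odd and even jobs have different groups on machine 1 and the same groups on the other machines. Thus $K=2$, $B=2$ and $D=0$.

**Theorem 3.** *The exact graph of this instance has a unique shortest path $x^\star$. Consider depth-$p$ QAOA started from $|+\rangle^{\otimes N}$, with arbitrary angles and the transverse-field mixer, with or without the signs $s_q$. Let the cost Hamiltonian be Eq. (1), or the penalty form $w(x)+\lambda\|r(x)\|_2^2$ for any $\lambda$. Then the arc qubits are measured as $x^\star$ with probability at most*

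$$
3^{-\lfloor(J-c)/(2p+5)\rfloor},
$$

*where $c$ is an absolute constant.*

The proof is in Appendix D. On bit strings $\|r\|_1\le\|r\|_2^2$, so Eq. (2) shows that $x^\star$ is the unique ground state of the penalty form for $\lambda\ge\Lambda$. Sampling it with polynomially many shots therefore requires $p=\Omega(J/\log J)$ without feedback. With feedback, $p=1$ suffices by Theorem 2(c).

### 4.4 Discussion

Table 1 compares the guarantees with the results of Ref. [3].

| | Iterative-QAOA [3] | Theorem 2(a) | Theorem 2(b), $K,D,B$ bounded |
|---|---|---|---|
| Size | Up to 97 qubits | Every $J$ | Every $J$ |
| Feasibility | Not guaranteed | Always | Always |
| Cost | No guarantee | $(1+\varepsilon)C^\star+\varepsilon T$ in expectation | $C^\star$ with probability $\ge3/4$ |
| Qubits | $\Theta(J^2)$ | $O(J)$ | $O(J)$ |
| QAOA layers | 4–7; order $J^2$ (fit) | 1 | 1 |
| Two-qubit gates per circuit | Order $J^6$ (fit) | $O(J)$ | $O(J)$ |
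| Total shots | 40,000 | $O(1)$ | $O(J^4)$ |

*Table 1: Resources and guarantees. Entries marked "fit" extrapolate the empirical fits of Ref. [3].*

The improvements are in rigor and asymptotic scaling. The constants are large: they are $2^{O(1/\varepsilon)}$ in (a), and they depend on $L$ in (b). We do not claim smaller circuits at 20 or 30 jobs.

The same graphs also improve the classical baseline. Each has at most $QT$ arcs and is acyclic, so a shortest path can be found in a single pass.

**Corollary 2.** *The guarantee of Theorem 2(a) can be met by a deterministic classical algorithm in $O(J)$ arithmetic operations. The instances of Theorem 2(b) can be solved exactly in polynomial time, and in $O(J)$ operations when $K$, $D$ and $B$ are all bounded.*

Polynomial solvability for bounded $K$ extends the counting idea of Ref. [4] to several machines. The linear bounds rest on Lemmas 1 and 2, which prove the locality that Ref. [5] imposes as a constraint.

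It follows that the exponential solver times extrapolated in Ref. [3] are not intrinsic when the numbers of machines and groups are fixed. PD-QAOA gives no speedup over Corollary 2, and its single-qubit marginals can be computed classically from Eq. (4) below. An exponential quantum advantage for exact solution would have to be sought outside the classes of Theorem 2(b).

## 5 Summary and Outlook

We have turned Iterative-QAOA into an algorithm with a global guarantee, keeping its fixed angles, product warm starts and single-qubit feedback. For bounded work in progress it approximates every JIT-JSSP instance with size-independent depth, shot count and fault rate. For a fixed number of production groups it finds an exact optimum in polynomial time. On an explicit family, feedback gives an exponential gain over any fixed-depth QAOA circuit on the same encoding.

Three questions remain open. Our theorems do not settle the convergence of the original Boltzmann rule on the one-hot encoding. The constants might be reduced by generating arcs only when they are needed. Finally, deeper circuits have marginals that are harder to compute classically, and it would be useful to know whether they can lower the regret.

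## Appendix A: Regret of a Single Qubit

We prove Theorem 1. Fix $q$ and drop its index.

**One ideal layer.** Put $n_x=2\sqrt{\mu(1-\mu)}$ and $n_z=1-2\mu$. Let $\mathsf C=\langle\cos\gamma F\rangle$ and $\mathsf S=\langle\sin\gamma F\rangle$, where the brackets average over independent neighbor bits with their warm-start probabilities.

The cost layer multiplies the amplitude of $|1\rangle$, relative to that of $|0\rangle$, by $e^{-i\gamma F}$. Tracing out the other qubits leaves the Bloch vector $\mathbf v=(n_x\mathsf C,\,-n_x\mathsf S,\,n_z)$.

The mixer rotates $\mathbf v$ about $\mathbf n$ by the angle $-s\pi/2$, giving $(\mathbf n\cdot\mathbf v)\mathbf n-s\,\mathbf n\times\mathbf v$. The third component of this vector is

$$
n_z+n_x^2\big[s\,\mathsf S-n_z(1-\mathsf C)\big].
$$

The probability of measuring 1 is therefore

$$
\mu'=\mu-\mu(1-\mu)G,\qquad G=2s\,\mathsf S-2(1-2\mu)(1-\mathsf C).\tag{4}
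$$

Let $u=\gamma\Gamma=1/(2\sqrt R)<1/5$. Let $f=s\langle F\rangle$, which by multilinearity equals $s\,\partial_qH$ at the current marginals. Taylor's inequalities for sine and cosine give

$$
|G-2\gamma f|\le u^2+u^3/3,\qquad |G|\le2u+u^2<1/2 .
$$

Fix $b\in\{0,1\}$. In iteration $k$, let $\pi_k$ be the probability of $b$ in the warm start, and let $\pi_k'$ be its probability after the ideal circuit. Equation (4) says that $\pi'_k/\pi_k=1+(\mu^{(k)}-b)G$. Since $\ln(1+a)\ge a-a^2$ for $|a|\le1/2$, and $u^2+u^3/3+(2u+u^2)^2\le6u^2$,

$$
\ln\frac{\pi'_k}{\pi_k}\ge2\gamma\big(\mu^{(k)}-b\big)f_k-6u^2.\tag{5}
$$

**Faults.** Suppose no fault touches $q$ or its neighbors. All gates on the neighbors during the cost layer are then diagonal. For each value of the neighbor bits, the remaining qubits undergo a trace-preserving operation that does not depend on the bit $q$. The reduced state of $q$ is therefore the ideal one.

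It follows that the actual probability of the outcome $b$ satisfies $\pi_k''\ge\pi_k'R/(R+1)$.

**Shot noise.** Given the past, the number $o$ of outcomes equal to $b$ is binomial with parameters $R$ and $\pi''_k$, and $\pi_{k+1}=(o+1)/(R+2)$. The standard identity

$$
\mathbb E\,\frac1{o+1}=\frac{1-(1-\pi_k'')^{R+1}}{(R+1)\pi_k''}
$$

gives

$$
\mathbb E\Big[\frac{\pi'_k}{\pi_{k+1}}\,\Big|\,\text{past}\Big]\le\frac{R+2}R\le e^{2/R}.
$$

Hence $Y_b=\prod_{k<R}\pi'_k/\pi_{k+1}$ has $\mathbb E\,Y_b\le e^2$.

**Summation.** Since $\pi_0=1/2$,

$$
\sum_{k<R}\ln\frac{\pi'_k}{\pi_k}=\ln Y_b+\ln\frac{\pi_R}{\pi_0}\le\ln Y_b+\ln2 .
$$

Summing Eq. (5) over $k$ and maximizing over $b$ gives

$$
2\gamma R\,\rho_q\le\ln(Y_0+Y_1)+\ln2+6u^2R .
$$

By Jensen's inequality, the right side has expectation at most $2+2\ln2+3/2<5$. Finally, $2\gamma R=\sqrt R/\Gamma$. ∎

## Appendix B: Schedule Repair and Readout

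A *trace* is a choice of one arc in each slot, and its weight is the sum of the arc weights. It has a *break* at time $t$ if the head of its arc in slot $t$ differs from the tail of its arc in slot $t+1$. A job is *disturbed* at that break if its stage differs between the time-$t$ configurations of the two arcs.

Any feasible schedule is a trace without breaks, if all configurations are admitted.

**Lemma 4 (sorting).** *Consider a trace with $b$ breaks, and let $Z$ be a set of jobs that contains every disturbed job. Keep each job outside $Z$ in the slots where the trace processes it. On every machine, fill the remaining active slots with the jobs of $Z$ in increasing order.*

*The result is a feasible schedule. Its delivery cost is at most that of the trace, and its switching cost exceeds that of the trace by at most $Mc_p(2|Z|+b)$.*

*Proof.* A job outside $Z$ changes stage only along arcs. It is therefore processed exactly once on each machine, and in the correct order. Exactly $|Z|$ slots remain on each machine.

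Let $(X'',X',X)$ be the arc in slot $t$. Machine $m+1$ has $|Z\cap X_{m+1}|$ remaining slots up to time $t$. Machine $m$ has $|Z\cap X'_m|$ remaining slots up to time $t-1$. Since $X_{m+1}\subseteq X'_m$, the first number is at most the second. So, for every $i$, the $i$-th remaining slot of machine $m+1$ comes strictly after that of machine $m$. This proves feasibility.

At time $t$, the new schedule replaces $Z\cap X_M$ by the initial segment of $Z$ of the same size. The set $Z\cap\mathcal D_t$ is also an initial segment of $Z$. Neither set difference in $h_t$ can therefore grow.

The switching cost between two consecutive slots of a machine agrees with the trace unless there is a break between them or one of them is filled from $Z$. Each machine has at most $b+2|Z|$ such pairs. ∎

**Proof of Lemma 3.** Normalize $x$ within each slot to obtain a distribution $\nu^t$ on the arcs of slot $t$. If $x$ vanishes on the slot, use the uniform distribution. In both cases, $\nu^t$ is at $\ell_1$ distance $|r_t(x)|$ from the restriction of $x$ to the slot.

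Draw the first arc from $\nu^1$. Given the head of the arc in slot $t$, draw the next tail from a maximal coupling of the head distribution of $\nu^t$ and the tail distribution of $\nu^{t+1}$. Then draw the next arc from $\nu^{t+1}$ conditioned on that tail.

The arc in each slot $t$ has distribution $\nu^t$. The expected weight of the trace is thus $w(\nu)\le w(x)+\omega\|r(x)\|_1$.

A break occurs at time $t$ with probability

$$
\frac12\sum_{v\text{ at time }t}|r_v(\nu)|\le\frac12\Big(\sum_{v\text{ at time }t}|r_v(x)|+|r_t(x)|+|r_{t+1}(x)|\Big).
$$

Summing over $t$ gives $\mathbb E\,b\le\|r(x)\|_1$.

Apply Lemma 4 with $Z$ equal to the set of disturbed jobs, so that $|Z|\le\Delta b$. Define

$$
\sigma=(\text{weight of the trace})+\big[Mc_p(2\Delta+1)+1\big]\,b .
$$

The resulting schedule has $C\le\sigma-b$, and

$$
\mathbb E\,\sigma\le w(x)+(\Lambda-1)\|r(x)\|_1.\tag{6}
$$

This proves the first claim.

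For the second claim, every trace other than $x^\star$ has $\sigma\ge C^\star+1$. If $b\ge1$, this follows from $\sigma\ge C+b$. If $b=0$, it follows from uniqueness and the integrality of the weights.

Let $P$ be the probability of drawing a trace other than $x^\star$. Equation (6) gives

$$
P+\|r(x)\|_1\le w(x)+\Lambda\|r(x)\|_1-C^\star .
$$

Each $\nu^t$ gives probability at least $1-P$ to the arc of $x^\star$. Hence $\|x-x^\star\|_1\le2TP+\|r(x)\|_1$, and Eq. (2) follows. ∎

## Appendix C: Locality of Good Schedules

Let $X$ and $Y$ be configurations at the same time. A job whose stage differs between them lies in $X_M\triangle Y_M$, in $X_1\setminus X_M$ or in $Y_1\setminus Y_M$. So the number of such jobs is at most

$$
|X_M\triangle Y_M|+2B.\tag{7}
$$

**Proof of Lemma 1.** Each $X_m$ is determined by its intersection with a window of at most $2\ell$ jobs. This gives the bounds on $L$ and $\Delta$.

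Take an optimal schedule with configurations $X(t)$, and let $Y_m(t)=\{1,\dots,n_m(t)\}$. Both $Y_M(t)$ and $\mathcal D_t$ are initial segments, and $|Y_M(t)|=|X_M(t)|$. Hence $|Y_M\triangle\mathcal D_t|\le|X_M\triangle\mathcal D_t|$, and

$$
|X_M\triangle Y_M|\le2\,|X_M\triangle\mathcal D_t|\le2h_t(X_M).
$$

By Eq. (7), at most $2h_t(X_M)+2B$ jobs have different stages in $X(t)$ and $Y(t)$. The sum of these bounds over all $t$ is at most $2(C^\star+BT)$. Some residue class of times modulo $\ell$ therefore contributes at most $2(C^\star+BT)/\ell$. Call those times *cuts*, and let $Z$ be the set of jobs whose stages differ at some cut.

Apply Lemma 4 with $b=0$. The cost rises by at most $2Mc_p|Z|\le4Mc_p(C^\star+BT)/\ell$.

At a cut, $X_m\setminus Z=Y_m\setminus Z$, so $|Z\cap X_m|=|Z\cap Y_m|$. Sorting replaces $Z\cap X_m$ by the initial segment of $Z$ of that size, which is $Z\cap Y_m$. The new schedule thus agrees with $Y$ at every cut, and also at times $0$ and $T$.

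Consecutive times of agreement are at most $\ell$ apart, and the sets $X_m(t)$ grow with $t$. Every configuration of the new schedule is therefore admissible. ∎

**Proof of Lemma 2.** Start from an optimal schedule and apply Lemma 4 once for each type, with $Z$ the set of jobs of that type. The group processed in each slot does not change, and the delivery cost does not rise. The result is optimal and satisfies the first admissibility condition.

We show that every optimal schedule satisfies the second condition. Put $g=\lfloor4Mc_p/(c_e+c_l)\rfloor$. The sizes of the early set $X_M(t)\setminus\mathcal D_t$ and the late set $\mathcal D_t\setminus X_M(t)$ differ by at most $D$. If either exceeds $g+3D$, then both exceed $g+2D$.

In slots $t-g+1,\dots,t$, at most $g$ jobs finish and at most $g+2D$ jobs fall due. So there are an early job $i$ and a late job $j$ with

$$
s_M(i)\le t-g,\quad d_i>t,\qquad d_j\le t-g,\quad s_M(j)>t .
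$$

Exchange $i$ and $j$ on all machines. The schedule remains feasible, and its switching cost rises by at most $4Mc_p$.

For $s_M(i)\le\tau<s_M(j)$, the exchange replaces $i$ by $j$ in $X_M(\tau)$. At other times it leaves $X_M(\tau)$ unchanged. The replacement lowers $h_\tau$ by $c_e+c_l$ if $d_j\le\tau<d_i$, and otherwise leaves it the same. The saving occurs at least for $\tau=t-g,\dots,t$, so it totals at least $(g+1)(c_e+c_l)>4Mc_p$. This contradicts optimality. Hence $w^\star=C^\star$.

It remains to count. An admissible $X_M$ is determined by the number of jobs of each type in the early set and in the late set. Each set has at most $\binom{K+W}K$ possible count vectors. Given $X_{m+1}$, the set $X_m$ is determined by the type counts of at most $B$ further jobs. This gives $L$. Finally, $|X_M\triangle Y_M|\le4W$ for admissible $X$ and $Y$, and Eq. (7) gives $\Delta$. ∎

## Appendix D: Lower Bound without Feedback

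We prove Theorem 3.

**The optimum is unique.** Every job satisfies $s_{m+1}(j)\ge s_m(j)+1$. The sums of the two sides over $j$ are equal, so equality holds for each job. All machines therefore use the same order.

A path in the exact graph is then determined by the walk $z_0,\dots,z_J$, where $z_i$ is the number of odd jobs minus the number of even jobs among the first $i$ processed. The walk has steps $\pm1$, and $z_0=z_J=0$. Index $i$ contributes $4|\lfloor z_i/2\rfloor|$ in delivery cost. It contributes 5 more if the walk turns there.

Split $\{0,\dots,J\}$ into maximal runs on which $z\ge1$ or $z\le0$. The costs are symmetric under $z\mapsto1-z$, and every run has odd length $n$.

- A run with $n=1$ costs $5$, unless it is $\{0\}$ or $\{J\}$, in which case it costs $0$.
- Consider a run with $n\ge3$, say with $z\ge1$. Each inner index has $z\ge2$ or is a turn, so it costs at least 4. The maximum of the run costs at least 9. The run thus costs at least $4n-3\ge3n$, and it costs exactly $3n$ only for the pattern $1,2,1$.

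The total is at least $3(J+1)-6$. Equality holds exactly when the first and last runs have length 1 and all others have length 3. For $J\equiv4\pmod6$, this describes exactly one walk,

$$
0,1,2,1,0,-1,0,1,2,1,0,\dots,0 .
$$

It has period 6, and the pair $(z_{i-1},z_i)$ determines $i$ modulo 6. By Lemma 2, it is the unique shortest path $x^\star$.

**The Hamiltonian has period 2.** Assign to slot $t$ its arc qubits, the multiplier of $r_t$, and the multipliers of the nodes at time $t$. Every term of either Hamiltonian acts within one slot or on two consecutive slots.

Here $W\le15$ and $B=2$. So, for a constant $c_0$, each set in an admissible configuration at time $t$ contains all jobs below $t-c_0$ and none above $t+c_0$. Outside a bounded number of slots at each end, the map $X_m\mapsto\{1,2\}\cup(X_m+2)$ is therefore a bijection between admissible configurations at times $t$ and $t+2$. It preserves steps, weights and the values of $z$. The Hamiltonian is invariant under this shift away from the ends.

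**Light cones.** Each cost layer extends the support of an observable by at most one slot in each direction. The outcome distribution in slot $t$ thus depends only on slots $t-p,\dots,t+p$.

For a suitable constant $c$, the invariant region contains at least $\lfloor(J-c)/(2p+5)\rfloor$ disjoint blocks of $2p+5$ consecutive slots. In each block, consider the slots in positions $p+1$, $p+3$ and $p+5$. Their light cones lie inside the block, and their outcome distributions are identical under the shift.

The path $x^\star$ requires three different outcomes in these slots, because their pairs $(z_{i-1},z_i)$ differ. One of the three slots is therefore correct with probability at most $1/3$.

Choose such a slot in each block. The chosen slots have disjoint light cones, and the initial state is a product state, so their outcomes are independent. Multiplying the probabilities proves the bound. ∎

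## Appendix E: Hard Instances and the Benchmark Instances

**Hardness.** It is NP-complete to decide whether the edges of a simple bipartite graph can be ordered so that consecutive edges share an endpoint [25].

Given such a graph, create one job for each edge, and let its two endpoints be its groups on two machines. Set $A_1=\{1,\dots,J\}$, $A_2=\{2,\dots,J+1\}$ and $d_j=1$ for all $j$. As in Appendix D, both machines use the same order. Every job is late, so the delivery cost does not depend on that order.

Distinct jobs differ on at least one machine. There are therefore at least $J-1$ switches, with equality exactly for an ordering of the required kind. The hypotheses of Theorem 2(b) thus cannot be dropped unless $\mathrm{NP}\subseteq\mathrm{BQP}$.

**The benchmark of Ref. [3].** We use the process-order constraint as described in words there and stated in Section 2. The active slots are $1$–$20$, $2$–$21$ and $3$–$22$, so all machines again use the same order. A sub-instance with $n$ free jobs on machine 3 then has $n!$ feasible schedules. This gives 2 for the 24- to 36-qubit instances, 6 for the 50-qubit instance and 120 for the 97-qubit instance.

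In the 24- to 36-qubit instances, the free jobs on machine 3 are 17 and 20. They have the same type, and their total lateness is 2 in either order. Both feasible schedules therefore have the reported optimal cost of 193. The energy 198 reported for the 36-qubit hardware run must belong to an infeasible string. The readout of Lemma 3 always returns a feasible schedule.
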